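\documentclass[11pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fj}{\mathfrak{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
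\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}

\title[Torelli theorems for Kuznetsov components]{Infinitesimal, local and variational Torelli theorems for Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The differential of the period map of a Fano threefold $X$ factors as a map $\eta$ from $H^1(X,T_X)$ to $\HH^2(\Ku(X))$, followed by the action $\gamma$ of this space on Hochschild homology. We prove that $\eta$ is injective for every smooth Fano variety, when $\Ku(X)$ is the orthogonal of the standard line bundles. For every smooth Fano threefold of Picard rank one and index one or two, we construct an algebraic Kuranishi family of $\Ku(X)$ and prove a local Torelli theorem for it. In the three cases where $\gamma$ has a kernel, the period map is a fold which identifies only equivalent categories. Finally, we compute $\gamma$ for every smooth Gushel--Mukai threefold and show that it determines the Kuznetsov component.
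\end{abstract}

\maketitle

\section{Introduction}

A Torelli theorem recovers a geometric object from its periods. The question can be asked globally, locally on a deformation space, or to first order, and the answers may differ. For a hyperelliptic curve of genus at least three the differential of the period map has a kernel. Nevertheless, Oort and Steenbrink \cite{OS} showed that the period map embeds the quotient of the deformation space by the hyperelliptic involution.

For a smooth complex Fano variety $X$, the Kuznetsov component $\Ku(X)\subset \mathrm D^b(X)$ lies between $X$ and its periods. When $X$ is a threefold, Jacovskis, Lin, Liu and Zhang \cite[Theorem 1.1]{JLLZ} factor the differential of the period map as
\[
H^1(X,T_X)\xrightarrow{\ \eta\ }\HH^2(\Ku(X))\xrightarrow{\ \gamma\ }\Hom(H^{2,1}(X),H^{1,2}(X)).
\]
Injectivity of $\eta$ is their \emph{infinitesimal categorical Torelli theorem}. Among the Fano threefolds of Picard rank one, write $Y_d$ for those of index two and degree $d$, and $X_{2g-2}$ for those of index one and genus $g$. They prove that $\eta$ is injective for $d\le4$ and for $g\in\{2,3,4,5,7\}$. They also prove that $\gamma$ is injective, except for hyperelliptic $X_4$, where this fails, and for $Y_1$, $Y_2$ and special Gushel--Mukai (GM) threefolds, which they leave open.

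Lin and Zhang \cite{LZ24} then showed that $\gamma$ is injective for special GM threefolds and has a one-dimensional kernel for $Y_2$. The kernel of $\eta$ in genus six and eight is described in \cite{LZZ}, and $\eta$ is studied for hypersurfaces of degree at least four in \cite{LZ26}. These statements about $\eta$ and $\gamma$ are of first order. They do not decide whether the periods see the deformations of $\Ku(X)$ which $\gamma$ misses.

\subsection{Main Results}

\subsubsection{Infinitesimal categorical Torelli for all Fano varieties}
Our first theorem has no restriction on the dimension, the index or the Picard rank.

\begin{theorem}[Theorem \ref{thm:eta}]\label{intro:eta}
Let $X$ be a smooth Fano variety with $-K_X=rH$, $r\ge 1$, and put $\Ku_H(X)=\langle\oh_X,\dots,\oh_X((r-1)H)\rangle^\perp$. For every $t$, the restriction map
\[
\bigoplus_{q\ge1}H^q(X,\Lambda^{t-q}T_X)\longrightarrow\HH^t(\Ku_H(X))
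\]
is injective. In particular, $\eta\colon H^1(X,T_X)\to\HH^2(\Ku_H(X))$ is injective.
\end{theorem}

For $t\le\dim X-r$ this follows from Kuznetsov's theory of heights \cite{Kuz15}, which is the tool used in \cite{LZ26}. We start from the same bar complex, and remove the bound by passing to the affine cone.

\subsubsection{Local Torelli for Kuznetsov components}
A \emph{Kuranishi family} of $\Ku(X)$ is a smooth proper family of categories $\cK$ over a smooth pointed variety $(B,0)$, with $\cK_0\simeq\Ku(X)$, whose Kodaira--Spencer map $T_0B\to\HH^2(\Ku(X))$ is bijective. It has a local period map $\cP$ with differential $\gamma$; see Section \ref{sec:prelim}.

\begin{theorem}[Propositions \ref{prop:easy}, \ref{prop:X4} and \ref{prop:fold}]\label{intro:local}
Let $X$ be a smooth Fano threefold of Picard rank one and index one or two. Then $\Ku(X)$ has a Kuranishi family with the following properties.
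\begin{enumerate}
\item If $X$ is not $Y_1$, $Y_2$ or a hyperelliptic $X_4$, then $\cP$ is an embedding near $0$.
\item In these three cases $\dim\ker\gamma=1$. There are coordinates $(v,s)$ on $B$, with $s\in\C$, such that $\cK_{v,s}\simeq\cK_{v,-s}$ and
\[
\cP(v,s)=\overline{\cP}(v,s^2),\qquad\text{where $\overline{\cP}$ is an embedding near $0$.}
\]
\end{enumerate}
In all cases, two fibers near $0$ with the same period point are equivalent.
\end{theorem}

Thus the deformations of $\Ku(X)$ are unobstructed and algebraic, and local Torelli holds without exception. Part (1) is assembled from known results, and the content is part (2). For $Y_1$ and $Y_2$ the map $\eta$ is not surjective, so deforming the threefold does not give a Kuranishi family. One-parameter deformations of $\Ku(Y_2)$ to Kuznetsov components of GM threefolds were found in \cite{BP,KS}. We construct the full family in both cases by deforming a potential on a Clifford algebra. The theorem is local, and we do not study $\gamma$ in higher Picard rank.

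\subsubsection{The map $\gamma$ for Gushel--Mukai threefolds}
A GM threefold $X=X_{10}$ determines a Lagrangian subspace $A\subset\Lambda^3V_6$ \cite{DK18}. Let $R_A$ be the quotient of $\Sym A^\vee$ by the Pl\"ucker quadrics of $\Gr(3,V_6)$. The injectivity of $\gamma$ in \cite[Theorem 1.7]{JLLZ} can be strengthened as follows.

\begin{theorem}[Theorem \ref{thm:GM} and Corollary \ref{cor:isogeny}]\label{intro:GM}
For every smooth GM threefold $X$, the map $\gamma_X$ is the multiplication $(R_A)_2\to\Hom((R_A)_1,(R_A)_3)$. Two smooth GM threefolds have equivalent Kuznetsov components if and only if their maps $\gamma$ are isomorphic. Consequently, for very general $X$, the isogeny class of $J(X)$ determines $\Ku(X)$ among the Kuznetsov components of smooth GM threefolds.
\end{theorem}

Here $R_A$ plays the role of the Jacobian ring in Donagi's variational Torelli theorem \cite{Don83}. We recover $\Gr(3,V_6)$ as the universal extension of $R_A$, an idea taken from the theory of canonical curves \cite{Wah,CDS}.

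\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts about Kuznetsov components and families of categories. Theorems \ref{intro:eta}, \ref{intro:local} and \ref{intro:GM} are proved in Sections \ref{sec:eta}, \ref{sec:local} and \ref{sec:GM}, which can be read independently.

\section{Kuznetsov components and families of categories}\label{sec:prelim}

We work over $\C$. Categories are idempotent complete pretriangulated dg categories, and morphisms of functors are computed in the derived category of bimodules.

\subsection{Kuznetsov components}
For a smooth proper category $\cA$ with Serre functor $\sS$, put $\HH^t(\cA)=\Hom(\id,[t])$ and $\HH_t(\cA)=\Hom(\id,\sS[t])$. Composition defines
\[
\gamma\colon\HH^2(\cA)\longrightarrow\Hom(\HH_{-1}(\cA),\HH_1(\cA)).
\]
An \emph{isomorphism} between two such maps is a triple of linear isomorphisms, of $\HH^2$, $\HH_{-1}$ and $\HH_1$, which intertwines them. An equivalence of categories induces one.

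For threefolds of Picard rank one we use the conventions of \cite{JLLZ}. In index two, and in index one with $g\le5$, we take $\Ku(X)=\Ku_H(X)$ for the ample generator $H$. For $g\ge6$ we take the orthogonal of $\oh_X$ and the Mukai bundle. In all cases $\HH_{-1}(\Ku(X))=H^{2,1}(X)$ and $\HH_1(\Ku(X))=H^{1,2}(X)$.

\subsection{Period maps}
Let $\cK$ be a smooth proper category over a smooth affine variety $B$, and let $\kappa\colon T_B\to\HH^2(\cK/B)$ be its Kodaira--Spencer map. We use the following standard facts.
\begin{enumerate}
\item The $\HH_t(\cK/B)$ are vector bundles compatible with base change. They are the graded pieces of the Hodge filtration on periodic cyclic homology $\HP_\bullet(\cK/B)$ \cite{Kal,Mat}.
\item There is a flat connection on $\HP_\bullet(\cK/B)$, natural in $\cK$, whose associated graded is the action of $\kappa$ up to sign \cite{Get,PVV}.
\item If $\cK$ is the family of Kuznetsov components of a family of Fano threefolds, then $\HP_1(\cK/B)$ is the third cohomology with its Gauss--Manin connection. Moreover $\kappa$ is the composition of the classical Kodaira--Spencer map with $\eta$; see \cite{PVV,JLLZ}.
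\end{enumerate}
Suppose that the odd Hochschild homology lies in degrees $\pm1$. Then $\HH_{-1}$ is a subbundle of $\HP_1$ with quotient $\HH_1$. Parallel transport of this subbundle to a point $0\in B$ defines the \emph{period map} $\cP$, from a small analytic neighborhood of $0$ to a Grassmannian of $\HP_1(\cK_0)$. By (2), at every point we have, up to sign,
\begin{equation}\label{eq:dP}
d\cP=\gamma\circ\kappa .
\end{equation}

\begin{definition}
We call $\cK$ a \emph{Kuranishi family} of $\cK_0$ if $\kappa$ is bijective at $0$.
\end{definition}

\section{Hochschild (co)homology and infinitesimal categorical Torelli}\label{sec:eta}

In this section $X$ is a smooth Fano variety of dimension $n$ with $-K_X=rH$. By Kodaira vanishing, $\oh(k)$ has no higher cohomology for $k>-r$, and $\oh,\dots,\oh(r-1)$ is a strong exceptional collection. Let $P'\to\oh_\Delta\to P$ be the triangle of kernels of the projections onto its span and onto $\Ku_H(X)$. As in \cite[Section 3.2]{JLLZ}, the restriction map is
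\[
\alpha\colon\HH^t(X)=\Hom(\oh_\Delta,\oh_\Delta[t])\longrightarrow\Hom(\oh_\Delta,P[t])=\HH^t(\Ku_H(X)).
\]
Call a class in $\HH^t(X)$ \emph{locally trivial} if it maps to zero in $H^0(\mathcal{E}xt^t(\oh_\Delta,\oh_\Delta))=H^0(X,\Lambda^tT_X)$. Under the HKR isomorphism, with or without the Todd twist, these classes form the subspace $\bigoplus_{q\ge1}H^q(X,\Lambda^{t-q}T_X)$.

\begin{theorem}\label{thm:eta}
The map $\alpha$ is injective on locally trivial classes.
\end{theorem}

\begin{proof}
By Grothendieck duality, $\Delta^!F=\Delta^*F(r)[-n]$ for every $F\in\mathrm D^b(X\times X)$. Put $m=n-t$. The HKR isomorphism for $\Delta^*\oh_\Delta$ gives
\[
\HH^t(X)=H^{-m}(X,\Delta^*\oh_\Delta(r))=\bigoplus_{q\ge0}H^q(X,\Omega_X^{m+q}(r)).
\]
A class $\xi=(\xi_q)$ is locally trivial exactly when $\xi_0=0$. So it suffices to show that $\alpha(\xi)=0$ implies $\xi_q=0$ for all $q>0$. If $\alpha(\xi)=0$, then $\xi$ is the image of a class $\zeta\in H^{-m}(X,\Delta^*P'(r))$.

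Let $\Sigma=\bigoplus_kH^0(X,\oh(k))$. The kernel $P'$ is represented by the bar complex of the collection \cite[Section 3]{Kuz15}, whose term in degree $-p$ is
\[
\bigoplus_{0\le i_0<\dots<i_p<r}\Sigma_{i_1-i_0}\otimes\dots\otimes\Sigma_{i_p-i_{p-1}}\otimes\bigl(\oh(-i_p)\boxtimes\oh(i_0)\bigr).
\]
Its differentials are matrices with entries in $\Sigma\otimes\Sigma$, and the map to $\oh_\Delta$ is restriction to the diagonal in degree zero. The terms of $\Delta^*P'(r)$ are sums of line bundles $\oh(k)$ with $k>0$, which have no higher cohomology. Hence $\zeta$ is represented by a cycle of global sections.

Let $\pi\colon U\to X$ be the $\mathbb G_m$-torsor of $\oh(1)$, that is, the complement of the vertex in $\Spec\Sigma$. Replace each line bundle in the bar complex by $\Sigma\otimes\Sigma$. This gives a complex $\widehat P$ of free $\Sigma\otimes\Sigma$-modules with an augmentation to $\Sigma$. The pullbacks of $\widehat P$ and $P'$ to $U\times U$ coincide, and so do their maps to $\oh_{\Delta_U}$. The cycle representing $\zeta$ is a cycle of $\widehat P\otimes_{\Sigma\otimes\Sigma}\Sigma$. Therefore $\pi^*\xi$ lies in the image of
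\[
\mathrm{Tor}^{\Sigma\otimes\Sigma}_m(\Sigma,\Sigma)\longrightarrow H^{-m}(U,\Delta_U^*\oh_{\Delta_U})=\bigoplus_{q\ge0}H^q(U,\Omega_U^{m+q}).
\]
The HKR map is natural on the level of chains. It sends a Hochschild cycle $\sum a_0\otimes\dots\otimes a_m$ of $\Sigma$ to the global form $\frac1{m!}\sum a_0\,da_1\wedge\dots\wedge da_m$. Thus $\pi^*\xi_q=0$ for $q>0$.

It remains to see that $\pi^*\colon H^q(X,\Omega_X^p(r))\to H^q(U,\Omega_U^p)$ is injective. Let $i_\theta$ denote contraction with the Euler vector field. The sheaf $\Omega^p_X(r)$ is the kernel of $i_\theta$ on the weight $r$ summand of $\pi_*\Omega_U^p$. By Cartan's formula, $r^{-1}i_\theta\circ d$ is a $\C$-linear retraction of this summand onto $\Omega^p_X(r)$. Since $\pi$ is affine, the injectivity follows.
\end{proof}

\begin{remark}
The summand $H^0(X,\Lambda^tT_X)$ cannot be included, as $X=\PP^n$ shows. Nor can the collection be enlarged in general. For the smaller components in genus $6,8,9,10,12$, the map $\eta$ has a kernel for dimension reasons \cite[Section 4.4]{JLLZ}.
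\end{remark}

\section{Local Torelli theorems for Fano threefolds of index one and two}\label{sec:local}

In this section we prove Theorem \ref{intro:local}.

\subsection{The cases where $\gamma$ is injective}

\begin{proposition}\label{prop:easy}
Theorem \ref{intro:local} holds if $X$ is not $Y_1$, $Y_2$ or a hyperelliptic $X_4$.
\end{proposition}

\begin{proof}
For $Y_5$ and $X_{22}$ we have $\HH^2=0$, and we take $B$ to be a point. In the other cases $\gamma$ is injective, by \cite[Theorems 4.4, 4.6, 4.10, 4.11]{JLLZ} and \cite[Lemma 3.3]{LZ24}. By \eqref{eq:dP}, it is enough to find a Kuranishi family.

For $Y_4$, $X_{12}$, $X_{16}$ and $X_{18}$, the component is the derived category of a curve \cite{Kuz09}, and we deform the curve. For $Y_3$, $X_2$, quartic $X_4$, $X_6$, $X_8$ and ordinary $X_{10}$, the cited theorems show that $\eta$ is surjective. Take an algebraic versal deformation of $X$. Its base is smooth, and the exceptional collection extends after an \'etale base change. Now restrict to a smooth subvariety whose tangent space is a complement of $\ker\eta$. Finally, the component of an $X_{14}$ is equivalent to that of a $Y_3$ \cite{Kuz09}, and the component of a special $X_{10}$ is equivalent to that of an ordinary one \cite[Theorem 1.6]{KP}.
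\end{proof}

In the remaining cases the base will be open in $N\times\mathbb A^1$, where $N$ is a vector space and $s$ is the coordinate on $\mathbb A^1$. We will use the following criterion.

\begin{lemma}\label{lem:fold}
Suppose that $\cP(v,s)=\overline\cP(v,s^2)$ and that $d\cP$ is injective on $N$ at $0$. If $\overline\cP$ is not an embedding near $0$, then for some $v\in N$ the restriction of $d\cP(\partial_s-2s\,\partial_v)$ to $\{0\}\times\mathbb A^1$ is divisible by $s^2$.
\end{lemma}

\begin{proof}
Put $t=s^2$. The kernel of $d\overline\cP$ at $0$ contains a vector $\partial_t-\partial_v$, and we have $d\cP(\partial_s-2s\partial_v)=2s\,d\overline\cP(\partial_t-\partial_v)$.
\end{proof}

\subsection{The case of hyperelliptic $X_4$}

\begin{proposition}\label{prop:X4}
Theorem \ref{intro:local} holds for hyperelliptic $X_4$.
\end{proposition}

\begin{proof}
Let $\pi\colon X\to Q$ be the double cover of the quadric $\sum x_i^2=0$ in $\PP^4$, with equation $w^2=f(x)$. The anti-invariant part of $H^1(X,T_X)$ is $H^1(Q,T_Q(-2))\cong H^1(Q,\Omega_Q)=\C$. The invariant part consists of the deformations of $f$, and $d\cP$ is injective on it by \cite[Theorem 1.3]{Lic}. Choose a space $N$ of quartics mapping isomorphically onto the invariant part, and consider
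\[
X_{v,s}=\Bigl\{\textstyle\sum x_i^2=sw,\quad w^2=f+v\Bigr\}\subset\PP(1^5,2).
\]
The substitution $w\mapsto-w$ identifies $X_{v,s}$ with $X_{v,-s}$. It acts by $-1$ on $H^3(X)$, so $\cP$ is even in $s$.

Restrict the family to $v=0$. Let $p\in H^1(T(-2))$ be the component of the extension class of the relative normal sequence which corresponds to the first equation. The Kodaira--Spencer class of $\partial_s$ is $\pm wp$. We claim that, at $s=0$,
\begin{equation}\label{eq:wp}
w^2p^3\ne0\quad\text{in}\quad H^3(X,\Lambda^3T_X(-2))=H^3(X,\omega_X).
\end{equation}
Indeed, $d\pi$ sends $p$ to $\pi^*p_Q$, where $p_Q\in H^1(T_Q(-2))\cong H^1(\Omega_Q)$ is the class of the normal sequence of $Q$. That sequence does not split, so $p_Q$ is a nonzero multiple of the hyperplane class, and $p_Q^3\ne0$ in $H^3(\omega_Q)$. Both $\Lambda^3T_X\to\pi^*\Lambda^3T_Q$ and $\pi^*\omega_Q\to\omega_X$ are multiplication by $w$. Hence $w^2p^3$ is the pullback of a nonzero top class of $Q$, which proves \eqref{eq:wp}.

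In particular $wp\neq0$, and $wp\in\ker d\cP$ because $\cP$ is even. So the classical Kodaira--Spencer map is bijective, and $\ker d\cP=\C\,wp$. Since $\eta$ is an isomorphism \cite[Theorem 4.11]{JLLZ}, we have a Kuranishi family and $\dim\ker\gamma=1$.

Identify $\Omega^2$ with $T(-1)$. The quadratic form $d\cP(\xi)$ on $H^{2,1}$ then becomes $\beta\mapsto\pm\int\xi\beta^2$. Take $\xi=\partial_s-2s\partial_v$ and add the values of this form on the classes $x_ip$. Up to sign we get
\[
\int\xi\,\Bigl(\sum x_i^2\Bigr)p^2=s\int\xi\,wp^2=\pm s\int_Xw^2p^3+O(s^2).
\]
By \eqref{eq:wp} this is not divisible by $s^2$ for any $v$. We conclude by Lemma \ref{lem:fold}.
\end{proof}

\subsection{The cases of $Y_1$ and $Y_2$}
We treat both cases together. Put $(n,e)=(3,3)$ for $Y=Y_1$ and $(n,e)=(4,2)$ for $Y=Y_2$. Halve the usual weights, so that $x_1,\dots,x_n$ have degree $\frac12$ and $z$ has degree $1$. When $n=3$ there is a further variable $x_4$ of degree $\frac32$. Then $Y$ is defined by a polynomial $F$ of degree $e$ with an isolated critical point:
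\[
F=f(x_1,x_2,x_3,z)+x_4^2\quad(n=3),\qquad F=f(x_1,\dots,x_4,z)\quad(n=4).
\]
Let $a=(a_{ij})$ be a symmetric $n\times n$ matrix of variables of degree $1$, and put $x=(x_1,\dots,x_n)^T$. We can write $f=G(xx^T,z)$ for a form $G(a,z)$ of degree $e$. Define a symmetric matrix $G'$ by $dG=\tr(G'\,da)+G_z\,dz$.

The part of integral degree of the Jacobian ring $\Jac(F)=\Jac(f)$ is a quotient of $\C[a,z]$. We have $\partial f/\partial x_i=2\sum_jG'_{ij}x_j$, and $\partial f/\partial z\equiv cz^{e-1}$ modulo $(x)$, with $c\neq0$. The determinant of a matrix expressing the partial derivatives in terms of the variables generates the socle \cite[Section 2.3]{BH}. Therefore
\begin{equation}\label{eq:socle}
z^{e-2}\det G'\quad\text{generates the socle }\Jac(F)_{3e-2}.
\end{equation}

\subsubsection{The Clifford model}
Let $C$ be the algebra generated by $y_1,\dots,y_n$, subject to the condition that the elements $b_{ij}=\frac12(y_iy_j+y_jy_i)$ are central. It is the Clifford algebra of the generic quadratic form $b$, and is free over $\C[b]$. It is also the enveloping algebra of the Lie superalgebra spanned by the $y_i$ and $b_{ij}$. Hence $\mathrm{Ext}^\bullet_C(\C,\C)$ is the Koszul homology of the monomials $x_ix_j$. This is finite dimensional, so $C$ has finite global dimension. Put
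\[
u=\frac1{n!}\sum_{\tau\in\mathfrak S_n}\mathrm{sgn}(\tau)\,y_{\tau(1)}\cdots y_{\tau(n)},\qquad\text{so that}\quad u^2=\pm\det b.
\]
The element $u$ commutes with the $y_i$ if $n=3$, and anticommutes with them if $n=4$.

If $n=3$, set $\deg y_i=1$ and $\Lambda=C[a,z]$. If $n=4$, set $\deg y_i=\frac12$ and let
\[
\Lambda=\begin{pmatrix}C_{\rm ev}&C_{\rm odd}\\ C_{\rm odd}&C_{\rm ev}\end{pmatrix}[a,z]
\]
be the part of integral degree of $\End_C(C\oplus C(\frac12))[a,z]$. In this case graded $\Lambda$-modules are the same as $\frac12\mathbb Z$-graded $C[a,z]$-modules, and from now on $u$ denotes the central element $\mathrm{diag}(u,-u)$.

In both cases $\Lambda$ is nonnegatively graded and has finite global dimension. It is finite over the central subring $Z=\C[a,b,z,u]$, where $\deg b_{ij}=e-1$ and $\deg u=e$. Our potential is
\[
W=G(a,z)+\tr(ab)+2su .
\]
Apply to $W$ the derivations $\partial/\partial a_{ij}$ and $\partial/\partial z$ of $\Lambda$, and the derivations given by $\mathfrak{gl}_n$ acting on the $y_i$. The results generate the ideal $\fj$ given by the entries of
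\begin{equation}\label{eq:j}
b+G',\qquad G_z,\qquad ba+su\cdot\mathrm{Id}.
\end{equation}

\begin{lemma}\label{lem:finite}
There is a form $G_0$ with $G_0(xx^T,z)=f$ such that $Z/\fj$ is finite dimensional for $(G,s)=(G_0,0)$.
\end{lemma}

\begin{proof}
At a zero of $\fj$ we have $G'a=0$ and $G_z=0$. These equations say that $(a,z)$ is a critical point of the restriction of $G$ to the stratum where $a$ has fixed rank. If $a=xx^T$, then $(x,z)$ is a critical point of $f$, so $a=z=0$, and then $b=u=0$. The forms of degree $e$ in the ideal of $2\times2$ minors of $a$ have no base points where $\operatorname{rank}a\ge2$. Add a general such form to $G$. By Bertini's theorem and Euler's identity, there are then no critical points on these strata.
\end{proof}

Choose $N\subset\C[a,z]_e$ mapping isomorphically onto $\Jac(F)_e$, and let $G=G_0+v$ with $v\in N$. The ideal $\fj$ is homogeneous. So there is an affine neighborhood $B=\Spec R$ of $0$ in $N\times\mathbb A^1$, stable under $s\mapsto-s$, such that $(Z\otimes R)/\fj$ is finite over $R$. Let
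\[
\cK=\MF(\Lambda\otimes R,W)
\]
be the idempotent completion of the category of graded factorizations $M^0\to M^1\to M^0(e)$ of $W$ by finitely generated projective modules. In it we have $(e)=[2]$. Since the global dimension is finite, factorizations by arbitrary finitely generated modules also define objects, and short exact sequences give triangles \cite[Section 3]{Pos}. This applies in particular to modules killed by $W$.

Multiplication defines a ring homomorphism $Z\otimes R\to\bigoplus_i\Hom(\id,(i))$. It kills $\fj$. Indeed, let $\partial$ be one of the derivations above, and let $D$ denote the differential of a factorization. Then $\partial W=[D,\partial D]$ is the Hochschild coboundary of the cochain which is $\partial D$ on objects and $\partial$ on morphisms, up to signs. The same computation with a vector field on $B$ shows that, up to a common sign,
\begin{equation}\label{eq:KS}
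\kappa(\partial_v)=v,\qquad\kappa(\partial_s)=2u .
\end{equation}

\begin{proposition}
The category $\cK$ is smooth and proper over $B$. Its fiber at a point is the category of factorizations of the corresponding potential over $\Lambda$.
\end{proposition}

\begin{proof}
We adapt the argument of Dyckerhoff \cite{Dyc}. For objects $M$ and $M'$, the sum of the $\Hom(M,M'(i)[j])$ over $i\in\mathbb Z$ and $j\in\{0,1\}$ is a finite $(Z\otimes R)/\fj$-module. So it is finite over $R$, and $\cK$ is proper.

Let $h$ be a sequence of high powers of the variables $a_{ij},b_{ij},z$. It lies in $\fj$ and is regular on $\Lambda\otimes R$. Hence $M$ is a direct summand of its tensor product with the Koszul complex of $h$, which is isomorphic to $M/hM$. Filter $M/hM$ by the powers of the graded radical of $\Lambda$. The filtration is finite, and its quotients are sums of bounded complexes of finite $R$-modules tensored with simple graded $\Lambda$-modules. Thus $\cK$ is generated by the objects $L\otimes R$ with $L$ simple, of which there are finitely many up to shift. The same holds at each point of $B$. As Hom complexes commute with base change, this identifies the fibers.

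Now grade $\Lambda^{\rm op}\otimes\Lambda\otimes R$ by $\mathbb Z^2/(e,-e)$ and give it the potential $1\otimes W-W\otimes1$. External product embeds $\cK^{\rm op}\otimes_R\cK$ fully faithfully into its category of factorizations. The preceding argument applies to this category, and shows that it is generated by external products. The diagonal bimodule of $\cK$ is represented by the finitely generated module with $\Lambda_{i+j}\otimes R$ in degree $(i,j)$. Hence it is perfect, and $\cK$ is smooth.
\end{proof}

\subsubsection{The central fiber}
The next statement is a form of the Clifford duality of \cite{BEH}.

\begin{proposition}\label{prop:central}
There are equivalences $\cK_0\simeq\MF(\C[x_1,\dots,x_4,z],F)\simeq\Ku(Y)$. The first commutes with integral twists. It takes the natural transformations $a_{ij}$ and $z$ to $x_ix_j$ and $z$.
\end{proposition}

\begin{proof}
The second equivalence is Orlov's \cite{Orl}; see also \cite[Theorem 6.13]{BFK}. Let $W_0$ be the potential at $0$, and let $T=\C[x_1,\dots,x_4,a,b,z]$, graded by $\frac12\mathbb Z$. Put $q=-x^Tbx$ if $n=4$, and $q=-x^Tbx+x_4^2$ if $n=3$. With $a'=a-xx^T$ and a suitable translate $b'$ of $b$, we have $W_0+q=F+\tr(a'b')$. By Kn\"orrer periodicity, it suffices to construct a $\C[a,b,z]$-linear equivalence $\cK_0\simeq\MF(T,W_0+q)$ commuting with integral twists.

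Let $\Cl(q)$ be the Clifford algebra of $q$ over $\C[a,b,z]$, with generators $\theta_1,\dots,\theta_4$. Let $E_0=\Cl(q)\otimes\C[x_1,\dots,x_4]$, with differential given by right multiplication by $\sum x_i\theta_i$. This is the Koszul factorization of $q$ which represents $T/(x_1,\dots,x_4)$, up to shift. Its total endomorphism complex is therefore quasi-isomorphic to $\Hom(E_0,T/(x_1,\dots,x_4))=\Cl(q)^\vee$. Left multiplication maps $\Cl(q)$ to this complex. The induced map $\Cl(q)\to\Cl(q)^\vee$ is the perfect pairing given by the top coefficient of a product, so left multiplication is a quasi-isomorphism.

Even elements of $\Cl(q)$ give maps $E_0\to E_0(i)$ with $i\in\mathbb Z$. Odd elements give maps $E_0\to E_0(i)[1]$ with $i\in\frac12+\mathbb Z$. If $n=3$, put $E=E_0$ and $y_i=\theta_i\theta_4$. If $n=4$, put $E=E_0\oplus E_0(-\frac12)[1]$ and $y_i=\sqrt{-1}\,\theta_i$. In both cases $\Lambda$ acts on $E$, and maps quasi-isomorphically to the part of $\End(E)$ with integral twists. Define $\Phi(M)=M\otimes_\Lambda E$.

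To prove that $\Phi$ is fully faithful, take $M$ and $M'$ with differentials in the radical of $\Lambda$. Introduce an auxiliary weight: $\theta_i$ has weight $1$ and $x_i$ has weight $-1$ for $i\le n$, both have weight $0$ for $i>n$, and $a,b,z$ have weights $1,2,1$. The differential of $E$ has weight zero, while those of $M$ and $M'$ raise the weight. The weight filtration on the Hom complexes is finite in each cohomological degree. On the associated graded complexes, the map $\Hom^\bullet(M,M')\to\Hom^\bullet(\Phi M,\Phi M')$ is a sum of direct summands of the quasi-isomorphism above. So it is a quasi-isomorphism.

Let $k$ be the residue field of $T$. Up to shift, $\Phi(\Lambda/(a,b,z))=E/(a,b,z)E$ is $k$ if $n=3$, and $k\oplus k(-\frac12)[1]$ if $n=4$. For $n=3$, the unit $\theta_4$ gives $k\cong k(-\frac32)[1]$. So the image of $\Phi$ contains all twists of $k$. These generate, because $W_0+q$ has an isolated critical point.
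\end{proof}

We recall \cite[Theorem 5.39]{BFK}, in the form used in \cite[Section 2]{LZ24}. The group $\mu_{2e}$ acts on the variables $x_1,\dots,x_4,z$ through their unhalved weights. For $g\in\mu_{2e}$, let $F_g$ be the restriction of $F$ to the fixed subspace. Let $c_g$ be the number of variables moved by $g$, and $k_g$ the sum of their degrees. Then
\[
\Hom(\id,(i)[t])=\bigoplus_{g\,:\ t-c_g\text{ even}}\Jac(F_g)_{i+k_g+e(t-c_g)/2},
\]
and the summand $g=1$ consists of multiplication operators. Let $i$ be an integer. The element $g=-1$ has $c_g=4$ and $k_g=e$, and $\Jac(F_g)=\C[z]/(z^{e-1})$. The elements of order three do not contribute. The elements of order $2e$ have $c_g=5$ and $k_g=e+1$. This gives the following facts about $\cK_0$.
\begin{enumerate}
\item[(a)] $\Hom(\id,(i))$ contains $\Jac(F)_i$. They are equal for $i=0,\,e-1,\,2e-1$, and the codimension is one for $i=e$.
\item[(b)] For odd $t$, we have $\Hom(\id,(i)[t])=0$ unless $i\equiv-1\pmod e$.
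\end{enumerate}
Moreover, the Serre functor of $\cK_0$ is $(-e-1)[5]=(-1)[3]$ \cite[Lemma 2.3]{LZ24}.

\subsubsection{The period map}

\begin{proposition}\label{prop:fold}
The category $\cK$ is a Kuranishi family of $\Ku(Y)$, and Theorem \ref{intro:local}(2) holds for it.
\end{proposition}

\begin{proof}
Let $O$ be the local ring of $\{0\}\times\mathbb A^1$ at the origin. For the base change of $\cK$ to $O$, put
\[
\mathsf M_i=\Hom(\id,\sS(i+1)[-3]).
\]
The sum of the $\mathsf M_i$ is a graded $(Z\otimes O)/\fj$-module, with $\mathsf M_{e-1}=\HH_{-1}$ and $\mathsf M_{2e-1}=\HH_1$. Each $\mathsf M_i$ is the zeroth cohomology of a perfect complex over $O$, whose fiber computes $\Hom(\id,(i)[\bullet])$ in $\cK_0$. For $i=0$ and $i=3e-2$ this fiber has no odd cohomology, by (b). So $\mathsf M_0$ and $\mathsf M_{3e-2}$ are free and commute with base change. Choose $\varepsilon\in\mathsf M_0$ lifting $1\in\Jac(F)_0$.

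\emph{Step 1: $\cP$ is even.} Let $\sigma$ be induced by $y_i\mapsto-y_i$ if $n=3$, and by the twist $(\frac12)$ if $n=4$. It changes the sign of $u$, so it is an equivalence of $\cK$ covering $s\mapsto-s$. It is $\C[a,z]$-linear and commutes with twists. On the central fiber it multiplies $\varepsilon$ by a scalar $\lambda$. By (a), the spaces $\HH_{\pm1}(\cK_0)$ lie in $\C[a,z]\,\varepsilon$, so $\sigma$ acts on both by $\lambda$. A power of $\sigma$ is an even shift, so $\sigma$ has finite order on $\HP_1(\cK_0)$. It therefore acts there by $\lambda$ as well. By naturality of the connection, $\cP(v,-s)=\cP(v,s)$.

\emph{Step 2: the kernel of $\gamma$.} If $v\in\Jac(F)_e$ kills $\Jac(F)_{e-1}$, then it kills $\Jac(F)_{2e-2}$, which is spanned by products of two elements of degree $e-1$. So $v=0$ by Gorenstein duality, and $\gamma$ is injective on $\Jac(F)_e$. On the other hand, $\gamma(u)=0$ by Step 1, \eqref{eq:dP} and \eqref{eq:KS}. By \eqref{eq:socle}, \eqref{eq:j} and (a), on the central fiber we have
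\begin{equation}\label{eq:u2}
z^{e-2}u^2=\pm z^{e-2}\det b=\pm z^{e-2}\det G_0'\ne0 .
\end{equation}
Thus $u\neq0$. By (a) we get $\HH^2(\cK_0)=\Jac(F)_e\oplus\C u$ and $\ker\gamma=\C u$. By \eqref{eq:KS}, $\kappa$ is bijective.

\emph{Step 3: $\overline\cP$ is an embedding.} Suppose not. By Lemma \ref{lem:fold}, there is $v\in N$ with
\[
(u-sv)\,\mathsf M_{e-1}\subset s^2\,\mathsf M_{2e-1}.
\]
Every $p\in\C[a,z]_{2e-2}$ is a sum of products of two forms of degree $e-1$. Hence $(u-sv)\,p\,\varepsilon\in s^2\mathsf M_{3e-2}$. Take $p=z^{e-2}\tr(aG_0')$. By \eqref{eq:j} we have $p\equiv ns\,z^{e-2}u$ modulo $\fj$, so
\[
s\,z^{e-2}u\,(u-sv)\,\varepsilon\in s^2\,\mathsf M_{3e-2}.
\]
Since $\mathsf M_{3e-2}$ is free, we may divide by $s$. Setting $s=0$ then contradicts \eqref{eq:u2}.
\end{proof}

\section{The variational Torelli theorem for Gushel--Mukai threefolds}\label{sec:GM}

Let $V$ be a vector space of dimension six, and let $L=\Lambda^3V$, with the symplectic form given by the wedge product. A smooth GM threefold determines a Lagrangian $A\subset L$ without decomposable vectors. Every such $A$ comes from an ordinary GM threefold \cite[Section 3 and Appendix B]{DK18}.

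Let $I\subset\Sym L^\vee$ be the ideal of $\Gr(3,V)$, and let $S=\Sym L^\vee/I$. The ideal is generated by the $35$ quadrics $\ell\mapsto\xi\ell\wedge\ell$ with $\xi\in\mathfrak{sl}(V)$, which are the components of the moment map $\mu\colon L\to\mathfrak{sl}(V)$. The ring $S$ is Gorenstein of dimension $10$, with canonical module $S(-6)$. Since $\PP(A)$ misses $\Gr(3,V)$, a basis of the annihilator $A^\perp\subset L^\vee$ is a regular sequence on $S$. Hence
\[
R_A=S/(A^\perp)=\Sym A^\vee/I_A
\]
is Artinian Gorenstein with Hilbert function $(1,10,20,10,1)$, and $I_A=I/A^\perp I$.

\begin{theorem}\label{thm:GM}
For every smooth GM threefold $X$ with Lagrangian $A$, the map $\gamma_X$ is isomorphic to the multiplication $(R_A)_2\to\Hom((R_A)_1,(R_A)_3)$. For a second smooth GM threefold $X'$ with Lagrangian $A'\subset\Lambda^3V'$, the following are equivalent:
\begin{enumerate}
\item $\Ku(X)\simeq\Ku(X')$;
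\item $\gamma_X\cong\gamma_{X'}$;
\item $(V',A')$ is isomorphic to $(V,A)$ or to $(V^\vee,A^\perp)$.
\end{enumerate}
\end{theorem}

The implication (3)$\Rightarrow$(1) is \cite[Theorem 1.6]{KP}; for its converse see also \cite{BP}. We prove the formula for $\gamma$ and the implication (2)$\Rightarrow$(3).

\subsection{The computation of $\gamma$}

\begin{proposition}\label{prop:IVHS}
The map $\gamma_X$ is isomorphic to the multiplication in $R_A$.
\end{proposition}

\begin{proof}
By (3)$\Rightarrow$(1) we may assume that $X$ is ordinary. Then $\gamma_X$ is injective, and it has the same $20$-dimensional image as the differential of the period map of $X$ \cite[Theorem 4.6]{JLLZ}.

Choose a hyperplane $V_5\subset V$ with $A\cap\Lambda^3V_5=0$, and a splitting $L=\Lambda^3V_5\oplus\Lambda^2V_5$. Then $A\cong\Lambda^2V_5$. The Lagrangians in a small neighborhood $\mathcal U$ of $A$ are the graphs of quadratic forms $Q$ on this space. They correspond to smooth GM fivefolds $Z=\{Q=0\}\subset\mathsf G=\Gr(2,V_5)$ \cite{DK18}. Let $\cP_5$ be the period map of $H^5(Z)$ on $\mathcal U$.

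For a general Lagrangian, all associated GM threefolds and fivefolds have the same principally polarized intermediate Jacobian \cite[Theorem 1.1]{DK20a}. By continuity, $\cP_5$ is locally constant on $\mathrm{PGL}(V)$-orbits. The tangent space to the orbit of $A$ is $(I_A)_2\subset\Sym^2A^\vee=T_A\,\mathcal U$. So $d\cP_5$ kills $(I_A)_2$, and has rank at most $20$. The Lagrangian varies holomorphically with the threefold \cite[Section 4.1]{DK20b}, so the same theorem shows that the local period map of $X$ factors through $\cP_5$, up to an element of $\mathrm{Sp}_{20}(\mathbb Z)$. Hence $d\cP_5$ and $\gamma_X$ have the same image.

We compute $d\cP_5$ with Griffiths residues \cite{Gri}. By the pole order filtration, the space $H^{3,2}(Z)=\mathrm{gr}_F^4H^6(\mathsf G\setminus Z)$ is the sixth hypercohomology of the complex
\[
\Omega^4_{\mathsf G}(2)\longrightarrow\Omega^5_{\mathsf G}(4)|_Z\longrightarrow\Omega^6_{\mathsf G}(6)|_Z=\oh_Z(1),
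\]
placed in degrees $4,5,6$. By Bott's theorem $\Omega^4_{\mathsf G}(2)$, $\Omega^5_{\mathsf G}(2)$ and $\Omega^5_{\mathsf G}(4)$ are acyclic; for their Serre duals see \cite[Section 3.7]{DIM}. Let $\omega$ generate $\omega_{\mathsf G}(5)$. It follows that $l\mapsto\mathrm{Res}(l\omega/Q^3)$ is an isomorphism $A^\vee\to H^{3,2}(Z)$.

The derivative of this class in the direction $q\in\Sym^2A^\vee$ is $-3\,\mathrm{Res}(ql\omega/Q^4)$, which depends only on the product $ql$. Consider the $4$-linear form $d\cP_5(l_1l_2)(l_3,l_4)$ on $A^\vee$. We have just seen that it is symmetric in $l_1,l_2,l_3$. It is symmetric in $l_3,l_4$ because the variation is polarized. So it is a linear form on $\Sym^4A^\vee$. It is nonzero and kills $(I_A)_2\cdot\Sym^2A^\vee$, so it generates $(R_A)_4^\vee$. Gorenstein duality finishes the proof.
\end{proof}

\subsection{Reconstruction of the Lagrangian}

\begin{lemma}\label{lem:normal}
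We have $\Hom(I_A,R_A)_{-2}=0$. The map $\nu\colon L\to\Hom(I_A,R_A)_{-1}$, given by $\nu(v)(F|_A)=\partial_vF|_A$ for $F\in I$, is an isomorphism.
\end{lemma}

\begin{proof}
If $\nu(v)=0$, then $\mathfrak{sl}(V)v$ is orthogonal to $A$, hence contained in $A$. The orbits in $\PP(L)$ have dimensions $9,14,18,19$ \cite{Don77}. So if $v\ne0$, then $v$ is decomposable and $v\in\mathfrak{sl}(V)v\subset A$, which is impossible. Thus $\nu$ is injective. By Gorenstein duality, $\Hom(I_A,R_A)_{-k}$ is dual to $(I/I^2\otimes_SR_A)_{4+k}$. It remains to show that this space has dimension at most $20$ for $k=1$ and vanishes for $k=2$.

On $\Gr(3,V)$, let $\mathcal N^\vee$ be the conormal bundle and $\cC$ the cotangent bundle of the affine cone. There are exact sequences
\[
0\to\mathcal N^\vee\to L^\vee\otimes\oh(-1)\to\cC\to0,\qquad 0\to\Omega^1\to\cC\to\oh\to0 .
\]
By Bott's theorem, the only intermediate cohomology of the twists of $\Omega^1$ is $H^1(\Omega^1)$. It is killed by the second extension. So the twists of $\cC$ have no intermediate cohomology, and by Serre duality neither do those of $\cC^\vee$. The affine tangent spaces of $\Gr(3,V)$ are Lagrangian, so $\mathcal N^\vee\cong\cC^\vee(-2)$. Put $M=\bigoplus_kH^0(\mathcal N^\vee(k))$. The first sequence now gives an exact sequence of maximal Cohen--Macaulay $S$-modules, which stays exact after tensoring with $R_A$. Therefore
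\begin{equation}\label{eq:MCM}
M\otimes_SR_A\subset L^\vee\otimes R_A(-1).
\end{equation}

We compare $M$ with $I/I^2$. We have $M_k=0$ for $k<2$. For $k\geq2$, the module $M_k=H^0(\oh(k-2))\oplus H^0(T(k-2))$ is the sum of the irreducible representations with highest weights $(k-2)\varpi_3$ and $(k-2)\varpi_3+\varpi_1+\varpi_5$. By \cite{Bri} (see also \cite[Section 5]{LM}), the algebra of highest weight vectors of $\Sym L^\vee$ is generated by five elements $h_1,h_2,h_3,h_4,h_4'$, whose degrees and weights are
\[
(1,\varpi_3),\quad(2,\varpi_1+\varpi_5),\quad(3,\varpi_3),\quad(4,0),\quad(4,\varpi_2+\varpi_4).
\]
The elements $h_2$ and $h_3$ lie in $I$, because $S_k$ is irreducible of highest weight $k\varpi_3$. We may take $h_4=\tr(\mu^2)$, and $h_4'$ a corner $2\times2$ minor of $\mu$. These are nonzero, since $\mu(e_{123}+e_{456})$ is a nonzero multiple of $\mathrm{diag}(1,1,1,-1,-1,-1)$, which is conjugate to the antidiagonal permutation matrix. So $h_4,h_4'\in I^2$.

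It follows that the only possible highest weight vectors in $(I/I^2)_k$ are $h_1^{k-2}h_2$ and $h_1^{k-3}h_3$. Both have nonzero image in $M$. Indeed, the secant variety of $\Gr(3,V)$ is $\PP(L)$, so no quadric or cubic is singular along $\Gr(3,V)$. We obtain an exact sequence
\[
0\to I/I^2\to M\to\C(-2)\to0 .
\]
The module $\mathrm{Tor}_1^S(\C(-2),R_A)$ lies in degree $3$. So $I/I^2\otimes R_A$ and $M\otimes R_A$ agree in degrees at least $4$. By \eqref{eq:MCM}, they have dimension at most $20$ in degree $5$ and vanish in degree $6$.
\end{proof}

\begin{proposition}\label{prop:MY}
If $R_A\cong R_{A'}$ as graded algebras, then condition (3) of Theorem \ref{thm:GM} holds.
\end{proposition}

\begin{proof}
Identify $A$ with $A'$ so that $I_A=I'_{A'}$. By Lemma \ref{lem:normal}, this extends to an isomorphism $\nu'^{-1}\nu\colon L\to L'$, which we use to identify $L$ with $L'$. A quadric $f\in(I_A)_2$ has unique lifts $F\in I_2$ and $F'\in I'_2$. By construction they have the same first derivatives along $A$. Hence $c(f)=F-F'$ lies in $\Sym^2A^\perp$.

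Let $\mathfrak a$ be the ideal generated by $A^\perp$, and let $\sum r_if_i=0$ be a relation among quadrics of $I_A$. As $\mathfrak a$ is generated by a regular sequence on $S$, the relation lifts to a relation $\sum\tilde r_iF_i=0$. Using regularity on $S'$, we get
\[
\sum\tilde r_i\,c(f_i)=-\sum\tilde r_iF_i'\in I'\cap\mathfrak a^2=\mathfrak a^2I' .
\]
Reducing modulo $\mathfrak a^3$ gives $\sum r_i\,c(f_i)\in I_A\otimes\Sym^2A^\perp$. So $c$ defines an element of $\Hom(I_A,R_A)_{-2}\otimes\Sym^2A^\perp$, which is zero by Lemma \ref{lem:normal}. Thus the isomorphism $L\to L'$ carries $\Gr(3,V)$ to $\Gr(3,V')$ and $A$ to $A'$. Every isomorphism of these Grassmannians is induced by an isomorphism $V\cong V'$ or $V^\vee\cong V'$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GM}]
Only (2)$\Rightarrow$(3) remains. By Proposition \ref{prop:IVHS}, the image of $\gamma_X$ is the space $\mathcal T=(I_A)_2^\perp\subset\Sym^2A$ of symmetric matrices. Condition (2) gives invertible matrices $P$ and $Q$ with $\mathcal T'=P\mathcal TQ$. Put $U=(Q^T)^{-1}P$. Since $PtQ$ is symmetric, we have $Ut=tU^T$ for all $t\in\mathcal T$. Choose a square root $U_1$ of $U$ which is a polynomial in $U$. Then $PtQ=(Q^TU_1)\,t\,(Q^TU_1)^T$. So $\mathcal T$ and $\mathcal T'$ are congruent. As $I_A$ is generated by quadrics, $R_A\cong R_{A'}$, and Proposition \ref{prop:MY} applies.
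\end{proof}

The passage from a variational Torelli theorem to isogeny classes is a known argument; compare \cite[Section 4]{Voi}.

\begin{corollary}\label{cor:isogeny}
Let $X$ be a very general GM threefold and $X'$ any smooth GM threefold. If $J(X)$ and $J(X')$ are isogenous, then $\Ku(X)\simeq\Ku(X')$.
\end{corollary}

\begin{proof}
The map $\cP_5$ has constant rank $20$. Cover the space of Lagrangians without decomposable vectors by countably many open sets, whose images are $20$-dimensional submanifolds $D_i\subset\Gr(10,\C^{20})$. The tangent spaces of the $D_i$ are the images of the maps $\gamma$. For $g\in\mathrm{GL}_{20}(\mathbb Q)$, the set $D_i\cap g^{-1}D_j$ is locally closed and analytic in $D_i$. Discard its non-interior points, for all $i$, $j$ and $g$. This removes a meager set.

Suppose that the period point of $X$ in $D_i$ has not been removed. An isogeny gives an element $g$ carrying it to the period point of $X'$ in some $D_j$. The germs of $gD_i$ and $D_j$ at this point coincide, and so do their tangent spaces. Hence $\gamma_X\cong\gamma_{X'}$, and Theorem \ref{thm:GM} applies. Finally, the Lagrangians for which the conclusion fails form a countable union of constructible sets. Each is meager, so each lies in a proper closed subvariety.
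\end{proof}

\end{document}
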